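# Jacobi orthogonality for all complex parameters from one beta integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars, Martínez-Finkelshtein and Orive proved that Jacobi polynomials with arbitrary complex parameters are orthogonal on the Pochhammer double loop. They also proved that, outside an explicit exceptional set, this orthogonality characterizes them. Their proofs use the Rodrigues formula, repeated integration by parts, the beta integral and a matrix Riemann–Hilbert problem. We show that, of these four tools, the beta integral suffices. In suitable bases the moment matrix is a Vandermonde matrix with rescaled rows and columns. Orthogonality then says that an $n$-th difference annihilates polynomials of degree less than $n$. Uniqueness says that a nonzero polynomial of such a degree has fewer than $n$ roots. The argument also shows that the exceptional set is exact.

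## 1. The results and their earlier proofs

Let $\alpha,\beta\in\mathbb C$ and $n\ge0$. As in [KMO], the Jacobi polynomial is defined by

$$
P_n(t)=P_n^{(\alpha,\beta)}(t)=2^{-n}\sum_{j=0}^n(-1)^j\binom{n+\alpha}{n-j}\binom{n+\beta}{j}(1-t)^j(1+t)^{n-j}. \tag{1}
$$

Let $\mathcal C$ be the Pochhammer loop, called $\Gamma$ in [KMO]. It starts at a point $\xi\in(-1,1)$, circles $1$ and then $-1$ in the positive sense, circles $1$ and then $-1$ in the negative sense, and returns to $\xi$. Powers of $1-t$ and $1+t$ are defined by logarithms that are real at the start and continuous along $\mathcal C$. For a polynomial $f$, put

$$
L(f)=\int_{\mathcal C}f(t)\,w(t)\,dt,\qquad w(t)=(1-t)^\alpha(1+t)^\beta .
$$

We write $(a)_k=a(a+1)\cdots(a+k-1)$. The space of polynomials of degree at most $m$ is $\mathbb P_m$, and $\mathbb P_{-1}=\{0\}$.

The main theorem of [KMO] is the following.

**Theorem 1** ([KMO, Theorem 2.1]). *For all $\alpha,\beta\in\mathbb C$ and $0\le k\le n$,*

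$$
L(t^kP_n)=\frac{-\pi^2\,2^{n+\alpha+\beta+3}\,e^{\pi i(\alpha+\beta)}}{\Gamma(2n+\alpha+\beta+2)\,\Gamma(-n-\alpha)\,\Gamma(-n-\beta)}\;\delta_{kn}. \tag{2}
$$

Its companion is the characterization of $P_n$ by these relations. We prove it together with a converse.

**Theorem 2.** *Let $n\ge1$. There is exactly one monic polynomial $p$ of degree $n$ with $L(t^kp)=0$ for $0\le k<n$ if and only if*

$$
\text{none of }\quad n+\alpha,\quad n+\beta,\quad -n-\alpha-\beta\quad\text{ is a positive integer.} \tag{3}
$$

*In that case $p$ is a constant multiple of $P_n$.*

The statement under hypothesis (3) is [KMO, Theorem 3.2]. The necessity of (3) is not proved there.

### Earlier proofs

The simplest complete proof of Theorem 1 that I know is the original one. It invokes the Rodrigues formula, integrates by parts $n$ times, and checks that the boundary terms cancel on the Riemann surface of $w$. It then evaluates Pochhammer's beta integral. For the characterization, [KMO] solves a $2\times2$ Riemann–Hilbert problem of Fokas–Its–Kitaev type on the self-intersecting curve $\mathcal C$. It then appeals to the uniqueness of that solution, whose proof is omitted.

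One can also continue the classical orthogonality on $[-1,1]$ analytically in the parameters. Costin [Co] does this with Hadamard finite parts, for $\alpha,\beta\notin\{-1,-2,\dots\}$ and $\alpha+\beta\notin\{-2,-3,\dots\}$. This route still needs a proof of the classical case.

For the classical case, there are direct proofs that expand $P_n$ in powers of $1-t$ and integrate term by term. They then need the Chu–Vandermonde sum [I, §4.1], Saalschütz's sum [CMMS, §B.2], or the evaluation of a determinant of beta functions [W].

### What is new

We integrate the defining sum (1) against $(1-t)^k$. All terms of (1) have the same total degree in $1-t$ and $1+t$, so their beta integrals have the same denominator. This gives the factorization (7) below, and both theorems are read off from it.

| Task | In [KMO] | Here |
|---|---|---|
| The case $n=0$ | Beta integral | The same |
| Theorem 1 for all $n$ | Rodrigues formula, $n$ integrations by parts, cancellation of boundary terms | One finite difference |
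| Characterization | Riemann–Hilbert problem: jump relations, asymptotics, behaviour at self-intersections, uniqueness | Counting roots of a polynomial |

The first row cannot be removed, since it is a special case of Theorem 1. After it, our proofs of both theorems are finite algebra. The original proof of Theorem 1 is already short, and the saving there is that nothing is differentiated and no property of $P_n$ beyond its definition is used. For Theorem 2 the whole Riemann–Hilbert apparatus is removed.

The ingredients are classical. Step 1 below is the standard evaluation of Pochhammer's integral [WW, §12.43], also used in [KMO]. Termwise integration combined with finite differences is a familiar device for Laguerre-type weights; see Carlitz [Ca]. The Vandermonde structure of the Laguerre moment matrix is used in [W]. The contribution here is the reduction of both theorems to the single identity (7).

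## 2. Proof of Theorem 1

We use Euler's beta integral,

$$
\int_{-1}^1(1-t)^a(1+t)^b\,dt=2^{a+b+1}\frac{\Gamma(a+1)\Gamma(b+1)}{\Gamma(a+b+2)}\qquad(\operatorname{Re}a,\ \operatorname{Re}b>-1),
$$

and the entire function

$$
G(a)=\frac{2\pi i\,e^{\pi ia}}{\Gamma(-a)}=(1-e^{2\pi ia})\,\Gamma(a+1). \tag{4}
$$

The second equality is the reflection formula. The function $G$ obeys the factorial rule $G(a+1)=(a+1)G(a)$. So for integers $r\ge0$,

$$
G(a+r)=(a+1)_r\,G(a),\qquad\text{equivalently}\qquad \binom ar G(a-r)=\frac{G(a)}{r!}. \tag{5}
$$

**Step 1: the beta integral on the loop.** For all $a,b\in\mathbb C$,

$$
\int_{\mathcal C}(1-t)^a(1+t)^b\,dt=2^{a+b+1}\frac{G(a)\,G(b)}{\Gamma(a+b+2)}. \tag{6}
$$

Both sides are entire in $a$ and $b$, so we may assume $\operatorname{Re}a,\operatorname{Re}b>0$. The integrand is then bounded near $\pm1$, and $\mathcal C$ can be collapsed to four passes along $[-1,1]$. Their directions and branches multiply Euler's integral by

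$$
1-e^{2\pi ia}+e^{2\pi i(a+b)}-e^{2\pi ib}=(1-e^{2\pi ia})(1-e^{2\pi ib}).
$$

By (4), this is (6).

**Step 2: a finite difference.** Put $\rho_s=2^{s+\alpha+\beta+1}/\Gamma(s+\alpha+\beta+2)$. For integers $k\ge0$ and $0\le j\le m$, formulas (6) and (5) give

$$
\boxed{\,L\big((1-t)^k\cdot(1-t)^j(1+t)^{m-j}\big)=\rho_{m+k}\cdot(\alpha+j+1)_k\cdot G(\alpha+j)\,G(\beta+m-j).\,} \tag{7}
$$

Apply this with $m=n$ to each term of (1). By (5), the two binomial coefficients turn $G(\alpha+j)$ into $G(n+\alpha)/(n-j)!$ and $G(\beta+n-j)$ into $G(n+\beta)/j!$. Hence

$$
L\big((1-t)^kP_n\big)=2^{-n}\rho_{n+k}\,G(n+\alpha)\,G(n+\beta)\cdot\frac1{n!}\sum_{j=0}^n(-1)^j\binom nj(\alpha+j+1)_k .
$$

The sum is $(-1)^n\Delta^nf(0)$, where $\Delta f(z)=f(z+1)-f(z)$ and $f(z)=(\alpha+z+1)_k$ is monic of degree $k$. The operator $\Delta$ turns a leading term $cz^r$ into $rcz^{r-1}$. So for $k\le n$ the sum equals $(-1)^nn!\,\delta_{kn}$.

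Finally, $t^k$ is $(-1)^k(1-t)^k$ plus a combination of lower powers of $1-t$. Therefore

$$
L(t^kP_n)=2^{-n}\rho_{2n}\,G(n+\alpha)\,G(n+\beta)\,\delta_{kn},
$$

which is (2) by (4). ∎

Step 2 never divides by a quantity that can vanish, so integer parameters need no separate treatment.

## 3. Proof of Theorem 2

The polynomials $(1-t)^j(1+t)^{n-1-j}$, $0\le j<n$, vanish to different orders at $1$, so they form a basis of $\mathbb P_{n-1}$. Write

$$
p=t^n+\sum_{j=0}^{n-1}c_j(1-t)^j(1+t)^{n-1-j}.
$$

The orthogonality conditions are equivalent to $L((1-t)^kp)=0$ for $0\le k<n$. This is a square linear system for the $c_j$, so it has exactly one solution if and only if its matrix is invertible. By (7) with $m=n-1$, that matrix is

$$
\operatorname{diag}\big(\rho_{n-1+k}\big)\cdot\big[(\alpha+j+1)_k\big]_{k,j=0}^{n-1}\cdot\operatorname{diag}\big(G(\alpha+j)\,G(\beta+n-1-j)\big).
$$

The middle factor is always invertible. Indeed, a nontrivial combination of its rows lists the values at $0,\dots,n-1$ of a nonzero polynomial of degree less than $n$, and these cannot all vanish.

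The zeros of $1/\Gamma$ are $0,-1,-2,\dots$. So the left factor is singular exactly when $-n-\alpha-\beta$ is a positive integer. The right factor is singular exactly when $n+\alpha$ or $n+\beta$ is a positive integer. This proves the equivalence with (3).

By (1), the coefficient of $t^n$ in $2^nP_n$ equals the coefficient of $z^n$ in $(1+z)^{n+\alpha}(1+z)^{n+\beta}$. This is $(n+\alpha+\beta+1)_n/n!$, which is nonzero under (3). So $P_n$ has a monic multiple of degree $n$, and by Theorem 1 that multiple is the unique solution. ∎

## 4. A complement: contours in the plane

The proofs of Theorems 1 and 2 are now complete. In [KMO, §§5–6] these theorems are transferred to one or several planar contours. The hardest case, Theorem 6.4 there, uses Descartes' rule of signs and a sign-change lemma from Pólya and Szegő. We show that a count of roots suffices for this too.

Let $n\ge1$ and $\alpha,\beta,\alpha+\beta\in\mathbb R\setminus\mathbb Z$, so that (3) holds. Consider three curves:

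- $\gamma_1$, the circle $|t+1|=2$ with the point $1$ removed;
- $\gamma_{-1}$, the circle $|t-1|=2$ with the point $-1$ removed;
- $\gamma_\infty$, the imaginary axis.

Fix an orientation and a continuous branch of $w$ on each. For integers $0\le A,B\le n$ with $d=A+B-n\ge0$, put

$$
U_1=(1-t)^A\,\mathbb P_{n-A-1},\qquad U_{-1}=(1+t)^B\,\mathbb P_{n-B-1},\qquad U_\infty=\mathbb P_{d-1}.
$$

Call $(A,B)$ *admissible* if $qpw$ is absolutely integrable on $\gamma_s$ for all $s\in\{1,-1,\infty\}$, $q\in U_s$ and $p\in\mathbb P_n$.

An admissible pair always exists. Take the integers $A,B\in[0,n]$ nearest to $\lfloor-\alpha\rfloor$ and $\lfloor-\beta\rfloor$, and raise $A$ to $n-B$ if $A+B<n$. Then $U_1=\{0\}$ or $A+\alpha>-1$, and likewise at $-1$. If $d>0$, then $0<A<-\alpha$ and $0<B<-\beta$, so the exponent at infinity is at most $d-1+n+\alpha+\beta<-1$.

**Corollary 3.** *Let $(A,B)$ be admissible. A polynomial $p\in\mathbb P_n$ is a constant multiple of $P_n$ if and only if*

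$$
\int_{\gamma_s}q\,p\,w\,dt=0\qquad\text{for all } s\in\{1,-1,\infty\}\text{ and } q\in U_s .
$$

The pairs $(0,n)$, $(n,0)$ and $(n,n)$ give the single-contour characterizations of [KMO, Theorem 5.1]. The pair $(\lfloor-\alpha\rfloor,\lfloor-\beta\rfloor)$ gives [KMO, Theorem 6.4].

*Proof.* We first deform the contour, as in [KMO, §4]. Let $I_\pm$ be the integral of $fw$ over the positive loop around $\pm1$, starting from the base point with the initial branch. Adding the four loops of $\mathcal C$ gives

$$
L(f)=(1-e^{2\pi i\beta})\,I_+-(1-e^{2\pi i\alpha})\,I_- .
$$

The base point may be moved, because $w$ returns to its initial branch along $\mathcal C$. Suppose that $fw$ is absolutely integrable on $\gamma_s$.

For $s=\pm1$, move the base point to $s$. The loop around $s$ shrinks and contributes nothing in the limit, while the other loop becomes $\gamma_s$.

For $s=\infty$, move the base point to $iR$ and take as loops the boundaries of the right and left half-discs of radius $R$. As $R\to\infty$, we get $I_+\to I$ and $I_-\to-e^{2\pi i\beta}I$, where $I$ is the integral down the imaginary axis with principal branches. Thus $L(f)=(1-e^{2\pi i(\alpha+\beta)})I$.

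In each case $L(f)$ is a nonzero constant times $\int_{\gamma_s}fw\,dt$. By Theorems 1 and 2, it remains to show that $U_1+U_{-1}+U_\infty=\mathbb P_{n-1}$. The three dimensions add up to $n$, so it suffices to show that the sum is direct.

Let $u+v+r=0$ with $u\in U_1$, $v\in U_{-1}$ and $r\in U_\infty$. Then $u^{(d)}=-v^{(d)}$ lies in $\mathbb P_{n-d-1}$. Counted with multiplicity, it has at least $(A-d)+(B-d)=n-d$ zeros at $\pm1$, so it vanishes identically. Hence $u,v\in\mathbb P_{d-1}$. Since $u$ and $v$ have zeros of order at least $A\ge d$ and $B\ge d$ respectively, $u=v=0$, and then $r=0$. ∎
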